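\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\define}{\mathrel{\mathop:}=}

\begin{document}

\title{A Hurwitz theorem for compact geometries of type $\mathsf{C}_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

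\maketitle

\begin{abstract}
We attach an H-space to every compact geometry of type $\mathsf{C}_3$ with connected panels of finite dimensions $m,m,n$, without assuming a group action.
We use it to show that the geometry is a finite quotient of a building whenever $n$ is even, and that flat geometries exist only for the three pairs $(m,n)$ coming from composition algebras.
We also show that a smooth geometry has, up to a finite cover, the cohomology ring of a sphere, of a complex or quaternionic projective space, or of the Cayley plane.
\end{abstract}

\section{Introduction}

A theorem of Tits~\cite{Tit81} says that a geometry of Coxeter type is 2-covered by a building as soon as its residues of types $\mathsf{C}_3$ and $\mathsf{H}_3$ are. For compact geometries with connected, finite-dimensional panels the type $\mathsf{H}_3$ does not occur, so everything depends on $\mathsf{C}_3$.

Under the hypothesis that a compact group acts flag-transitively, these geometries were classified by Kramer and Lytchak~\cite{KL14}. Exactly two of them are not covered by a building, and both come from polar actions on the Cayley plane. Schillewaert and Struyve~\cite{SS17} constructed these two, together with a third geometry, from composition algebras, and proved that the two exceptions are simply connected (see also~\cite{Pas18}). All three are \emph{flat}: every point lies in every plane. That the construction yields no others is due to Hurwitz's theorem.

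Little is known without a group, a situation which is the subject of Problem~4 of~\cite{KL14}. The geometries of polar foliations on symmetric spaces are understood by the work of Lytchak~\cite{Lyt14}, completed recently by Wiesendorf~\cite{Wie26} and by Dom\'inguez-V\'azquez, Mendes and Radeschi~\cite{DMR26}. There the ambient space is given in advance, and the proofs use its curvature.

In this paper we show that much of the homogeneous picture is forced by topology alone. Let $\Gamma$ be a compact geometry of type $\mathsf{C}_3$ in which the points on a line and the planes through a line form connected spaces of finite dimensions $m$ and $n$. We prove the following.
\begin{itemize}
\item If $\Gamma$ is flat, then $(m,n)$ is $(1,1)$, $(1,5)$ or $(2,3)$. These are the parameters of the three geometries of~\cite{SS17} (Theorem~\ref{thm:flat}).
\item If $n$ is even, then $\Gamma$ is the quotient of the building of a simple Lie group by a finite group (Theorem~\ref{thm:even}). For even $n$ and finite-dimensional connected panels, this answers the problem of Kramer and Lytchak in the negative, in every rank (Corollary~\ref{cor:rank}).
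\item If $\Gamma$ is smooth, then its realization is finitely covered by a space with the integral cohomology ring of a sphere, a complex or quaternionic projective space, or the Cayley plane. The first case characterizes the finite quotients of buildings. The last occurs only for flat geometries with the parameters of the two exceptions (Theorem~\ref{thm:smooth}).
\end{itemize}
For odd $n$ this is not a classification up to isomorphism. In particular, we do not decide which geometries in the complex and quaternionic cases are covered by buildings.

The proofs use a compact space $F$ which stands in for the deck group of a covering building, whether or not such a building exists. For a finite geometry, $|F|-1$ is the Ott--Liebler number, see~\cite{Ott85} and~\cite{LP90}. Our main observation is that $F$ carries a multiplication, whose non-trivial translations extend to fixed point free maps of a space of known Euler characteristic. The use of algebraic topology for such questions goes back to L\"owen~\cite{Low83} and Knarr~\cite{Kna90}, and Theorem~\ref{thm:smooth} is a rank three analogue of Knarr's theorem on polygons.

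Sections~\ref{section:H} and~\ref{section:geom} collect the topological and geometric background. The space $F$ is constructed in Section~\ref{section:F}. Section~\ref{section:first} treats flat geometries and even $n$, and Section~\ref{section:smooth} treats smooth geometries.

\section{H-spaces and Koszul complexes}\label{section:H}

We abbreviate Euclidean neighbourhood retract to ENR, and refer to~\cite{Dol72} for these spaces. Cohomology with compact supports is denoted by $H^*_c$ and is taken in the sense of sheaves~\cite{Bre97}. An \emph{H-space} is a space with a continuous multiplication having a two-sided unit.

\begin{theorem}\label{thm:H}
Let $F$ be a compact connected ENR which is an H-space.
\begin{enumerate}[i.]
\item (Hopf) $F$ has the rational homotopy type of a product of odd-dimensional spheres.
\item (Adams~\cite{Ada60}) If $F\simeq\Sph^d$, then $d\in\{1,3,7\}$.
\item (Browder~\cite{Bro63}) If $F$ has the rational cohomology of a sphere, then it is homotopy equivalent to $\Sph^1$, $\Sph^3$, $\Sph^7$, $\mathbb{RP}^3$ or $\mathbb{RP}^7$.
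\end{enumerate}
\end{theorem}

The rest of this section is only needed in Section~\ref{section:smooth}. Let $M$ be a connected ENR, let $\K$ be a field, and let $\zeta_1,\dots,\zeta_r\in H^*(M;\K)$ have degrees $a_i\ge2$. Assume that one of the following holds.
\begin{enumerate}[(a)]
\item $\K=\Q$ and all $a_i$ are even.
\item $r=1$ and $a_1$ is even.
\item $\K=\FF_2$ and $r=2$.
\end{enumerate}
Let $C^*$ denote Sullivan's polynomial forms in case (a), and normalized singular cochains otherwise. Choose cocycles representing the $\zeta_i$. They act by multiplication on $C^*(A,A')$ for all $A'\subseteq A\subseteq M$, where in case (c) we let $\zeta_1$ act from the left and $\zeta_2$ from the right. These operators commute, so we can form the \emph{Koszul complex}
$$
C^*(A,A')\otimes\Lambda(y_1,\dots,y_r),\qquad \deg y_i=a_i-1,\quad \delta y_i=\zeta_i.
$$
We write $\cK^*(A,A')$ for its cohomology. It has long exact sequences of pairs. Filtering by the number of factors $y_i$ shows that
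\begin{equation}\label{eq:bound}
\dim\cK^j(A,A')\le\dim H^j\bigl(H^*(A,A')\otimes\Lambda(y_1,\dots,y_r)\bigr),
\end{equation}
where the right hand side refers to the Koszul complex of the module $H^*(A,A')$.

\begin{lemma}\label{lem:koszul}
\begin{enumerate}[i.]
\item Let $\pi:E\to B$ be a fibre bundle over a connected ENR $B\subseteq M$. Suppose that the cohomology of the fibre has as a basis the square-free monomials in classes which transgress to $\zeta_1,\dots,\zeta_r$. Then $\cK^*(A)\cong H^*(\pi^{-1}A)$, naturally for ENRs $A\subseteq B$.
\item If $\cK^i(M)=0$ for $0<i\le j$, then the map from the polynomial ring $\K[\zeta_1,\dots,\zeta_r]$ to $H^*(M)$ is bijective in degrees at most $j$, and injective in degree $j+1$.
\end{enumerate}
\end{lemma}
\proof
Part (i) is Hirsch's lemma. Choose cochains $\eta_i$ on $E$ with $\delta\eta_i=\pi^*\zeta_i$ which restrict to the given classes, and replace $y_i$ by multiplication with $\eta_i$, on the side on which $\zeta_i$ acts. This is a natural chain map to $C^*(\pi^{-1}A)$, defined for every space $A$ over $B$. It is a quasi-isomorphism for a point, and hence in general by induction over cells.

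For (ii), let $\cK_s$ be the cohomology of the Koszul complex of $\zeta_1,\dots,\zeta_s$ on $M$. We show by descending induction that $\K[\zeta_{s+1},\dots,\zeta_r]\to\cK_s$ has the stated property. For $s=r$ this is the hypothesis. If it holds for $s$, then $\cK_{s-1}\to\cK_s$ is onto in degrees at most $j$. The long exact sequence of the mapping cone of $\zeta_s$ then gives exact sequences
$$
0\longrightarrow\cK_{s-1}^{i-a_s}\xrightarrow{\ \zeta_s\ }\cK_{s-1}^{i}\longrightarrow\cK_s^i\qquad(i\le j+1).
$$
Comparing these with the corresponding sequences of polynomial rings, by induction on $i$, gives the statement for $s-1$.
\qed

\section{Compact geometries}\label{section:geom}

\subsection{Geometries of type $\mathsf{C}_3$}

A \emph{geometry of type $\mathsf{C}_3$} is a connected tripartite graph $\Gamma$ with vertex classes $P$, $L$ and $U$. Their elements are the \emph{points}, \emph{lines} and \emph{planes}, of types $1$, $2$ and $3$, and adjacency is called \emph{incidence}. The neighbours of a vertex $x$ form its \emph{residue} $\Gamma_x$. This is required to be a thick generalized quadrangle if $x$ is a point, a thick generalized digon if $x$ is a line, and a projective plane if $x$ is a plane.

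We use $p,z$ for points, $h,k,l$ for lines and $u,v,w$ for planes. We write $p\in l$, $p\in u$ and $l\subset u$ for incidence, although lines and planes need not be determined by their points. The geometry is a building if and only if no two distinct lines have two points in common~\cite[6.2.3]{Tit81}.

\begin{lemma}\label{lem:planes}
Two distinct planes share at most one line. If three distinct planes pairwise share lines through a point $z$, then these three lines coincide.
\end{lemma}
\proof
Two lines of a plane meet in a point, and the residue of a point contains neither digons nor triangles.
\qed

A \emph{flag} is a set of pairwise incident vertices, and a \emph{chamber} is a flag of size three. The flags of type $J\subseteq\{1,2,3\}$ form the \emph{flag variety} $V_J$. The chambers which agree with a given one outside type $i$ form an \emph{$i$-panel}. A \emph{gallery of type $i_1\cdots i_q$} is a sequence of chambers $c_0,\dots,c_q$ such that $c_{j-1}$ and $c_j$ are distinct and lie in a common $i_j$-panel.

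A \emph{cover} of $\Gamma$ is a connected cover of its flag complex. Equivalently, it is a connected chamber system over $\Gamma$ whose rank two residues map isomorphically. Covers are again geometries of type $\mathsf{C}_3$, see~\cite[Ch.~12]{Pas94}.

\subsection{Topological parameters}

As in~\cite{KL14}, the geometry is \emph{compact} if $P$, $L$ and $U$ are compact Hausdorff spaces and all flag varieties are closed in the corresponding products. A map into a compact space is continuous if its graph is closed. Hence a vertex which is uniquely determined by incidences with given vertices depends continuously on them. We will use this without comment.

The \emph{realization} $|\Gamma|$ is the geometric realization of the flag complex, with the quotient topology from the product of $V_{\{1,2,3\}}$ and a triangle. Residues are realized in the same way.

By projectivities, all $1$-panels and $2$-panels are homeomorphic, and so are all $3$-panels. We say that a compact geometry has \emph{parameters $(m,n)$} if these are connected and of finite dimensions $m$ and $n$, respectively. \emph{From now on $\Gamma$ is a compact geometry of type $\mathsf{C}_3$ with parameters $(m,n)$.}

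The following facts on compact connected polygons are proved in~\cite{Low83}, \cite{Kna90} and~\cite{Kra94}; see also~\cite[Section~1]{GKK95}.

\begin{prop}\label{prop:polygons}
Each panel is an ENR, homotopy equivalent to the sphere of the same dimension, and the complement of a chamber in a panel is contractible. One has $m\in\{1,2,4,8\}$. The realization of the residue of a point, line or plane is homotopy equivalent to a sphere of dimension $2m+2n+1$, $m+n+1$ or $3m+1$, respectively.
\end{prop}

\subsection{Cells}

By a \emph{cell of dimension $j$} we mean a product of punctured panels whose dimensions add up to $j$. It is a contractible ENR whose $H_c^*$ is $\Z$, concentrated in degree $j$. Its one-point compactification is a smash product of panels, hence an ENR homotopy equivalent to $\Sph^j$.

The next lemma is well known for buildings. The factorization used in its proof is due to Deodhar~\cite{Deo82}.

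\begin{lemma}\label{lem:cells}
The galleries of a given reduced type starting at a given chamber form a cell. Each letter $1$ or $2$ contributes $m$ to its dimension, and each letter $3$ contributes $n$.
\end{lemma}
\proof
Let $\omega$ be an element of the Coxeter group and $s$ a generator with $\ell(\omega s)>\ell(\omega)$. Consider the galleries $\gamma$ from a chamber $c$ whose type is a reduced word for $\omega$. By induction it suffices to find homeomorphisms from a fixed panel to the $s$-panel at the end of $\gamma$, depending continuously on $\gamma$ and taking a fixed chamber to the end of $\gamma$. The choice of the word is irrelevant, as braid moves induce homeomorphisms between spaces of galleries and preserve extremities.

After putting a fixed gallery in front, we may suppose that $\omega s$ is the longest element. This element is central. So it is enough to treat the case that $\omega s=s'\omega$ for some generator $s'$, which we do by induction on $\ell(\omega)$.

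If $\omega\neq1$, choose a generator $t$ with $\ell(\omega t)<\ell(\omega)$. Then both $s$ and $t$ shorten $\omega s=s'\omega$ from the right. Hence $\omega=\omega'\cdot(\omega_{st}s)$ with lengths adding, where $\omega_{st}$ is the longest element of $\langle s,t\rangle$. The generator $s''\define\omega_{st}s\omega_{st}$ satisfies $\omega's''=s'\omega'$ and $\ell(\omega's'')>\ell(\omega')$. Split $\gamma$ according to this factorization. The induction hypothesis applies to the $s''$-panel at the end of the first part. In a rank two residue, this panel is opposite the $s$-panel at the end of $\gamma$. Composing with the projection between these two panels finishes the proof.
\qed

\section{H-spaces from geometries}\label{section:F}

In this section we construct the space $F$. We show in Section~\ref{sec:transport} that it can be moved along paths of planes, and obtain the multiplication in Section~\ref{sec:mult} by moving it around triangles. Section~\ref{sec:cover} relates it to coverings.

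\subsection{Construction of $F$}

For a point $p$ and a plane $u$, consider the pairs $(l,v)$ with
$$
p\in v\supset l\subset u.
$$
Call such a pair \emph{trivial} if $v=u$ or $p\in l$. Trivial pairs exist if and only if $p\in u$. Let $F(p,u)$ be the set of all pairs, with the trivial ones identified to a single element $1$. We write $[l,v]$ for the class of $(l,v)$.

The disjoint union $\cF$ of all sets $F(p,u)$ is the quotient of the compact space of quadruples $(p,v,l,u)$ by a closed equivalence relation. So it is a compact Hausdorff space, and the non-trivial quadruples form an open subspace. We put
$$
X(u)\define\bigcup_{p\in P}F(p,u)\subseteq\cF.
$$

\begin{remark}\label{rem:quotient}
In a building each $F(p,u)$ has one element. If $\Gamma$ is the quotient of a building $\Delta$ by a freely acting group $G$, then $X(u)$ can be identified with the point set of $\Delta$, and the sets $F(p,u)$ with the $G$-orbits.
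\end{remark}

\subsection{Transport}\label{sec:transport}

For a point $p$ and a line $k$, let $F(p,k)$ be the set with the following three kinds of elements.
\begin{enumerate}[(I)]
\item If $p\in k$, an element $1$.
\item If $p\notin k$, the planes incident with both $p$ and $k$.
\item The pairs $(z,h)$, where $z\ne p$ is a point of $k$, and $h$ is a line through $p$ and $z$ which is not coplanar with $k$.
\end{enumerate}
For a plane $u\supset k$ we define $\rho_{u,k}:F(p,u)\to F(p,k)$ as follows. The element $1$ goes to $1$ if $p\in k$, and to $u$ otherwise. A non-trivial pair $(k,v)$ goes to $v$. A non-trivial pair $(l,v)$ with $l\ne k$ goes to $(z,h)$, where $z$ is the intersection of $k$ and $l$ in $u$, and $h$ is the line joining $p$ and $z$ in $v$.

In the last case $(k,u,l,v,h)$ is a path without backtracking in the quadrangle $\Gamma_z$, so $(z,h)$ is indeed of kind (III). Conversely, each $(z,h)$ of kind (III) determines a unique such path, and then $p\notin l$ because $l\neq h$. Hence $\rho_{u,k}$ is a bijection.

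For planes $u,u'\supset k$ we call $\rho_{u',k}^{-1}\rho_{u,k}:F(p,u)\to F(p,u')$ the \emph{transport along $k$}. Directly from the definition we have:
\begin{equation}\label{eq:one}
\text{transport along $l$ takes $1\in F(p,v)$ to $[l,v]\in F(p,u)$.}
\end{equation}

\begin{lemma}\label{lem:continuous}
The transport of $x\in F(p,u)$ along $k$ to $u'$ depends continuously on $(x,k,u')$.
\end{lemma}
\proof
Consider any point $z\in k$ and any line $h$ through $p$ and $z$. Say that $(z,h)$ \emph{fits} a pair $(l,v)$ if $z\in l$ and $h\subset v$. Every pair $(l,v)$ is fitted by some $(z,h)$. Conversely, for each plane $u\supset k$, every $(z,h)$ fits some pair, since $\Gamma_z$ is a quadrangle.

If $(z,h)$ fits $(l,v)$, then $\rho_{u,k}[l,v]$ can be read off from $p$, $k$, $z$ and $h$. It is $(z,h)$ if this pair is of kind (III). Otherwise it is $1$ if $p\in k$, and the plane containing $h$ and $k$ if $p\notin k$. For non-trivial pairs this is the definition, and for trivial pairs it holds because then $z=p$ or $h\subset u$.

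So the graph of the transport is the image of the compact space of all configurations in which one $(z,h)$ fits a pair for $u$ and a pair for $u'$. Hence the graph is closed.
\qed

A \emph{plane path} is a path $(u_0,k_1,u_1,\dots,k_q,u_q)$ in the incidence graph of lines and planes. By composition it defines a homeomorphism $X(u_0)\to X(u_q)$, which takes each $F(p,u_0)$ to $F(p,u_q)$ and depends continuously on the path. Removing a backtrack from the path does not change this homeomorphism. In particular, a closed plane path which traverses no cycle acts as the identity.

Any two planes are joined by a plane path. So for fixed $p$ the spaces $F(p,u)$ are all homeomorphic, and they are non-empty.

\subsection{Triangles and the multiplication}\label{sec:mult}

\begin{lemma}\label{lem:triangle}
Let $u_1,u_2,u_3$ be distinct planes, and let $k_{ij}=k_{ji}$ be a line common to $u_i$ and $u_j$. If no point is incident with all three lines, then transport around this triangle has no fixed point on $X(u_1)$.
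\end{lemma}
\proof
The three lines are distinct, as any two of them have a common point. Suppose that there are $x_i\in F(p,u_i)$ such that $x_i$ and $x_j$ have the same image in $F(p,k_{ij})$ for all $i\neq j$.

First assume that $x_1=1$. Then $x_j=[k_{1j},u_1]$ for $j=2,3$, by~\eqref{eq:one}. Let $z_j$ be the intersection of $k_{1j}$ and $k_{23}$, so that $z_2\ne z_3$. The image of $x_j$ in $F(p,k_{23})$ is a pair with first entry $z_j$ if $p\notin k_{1j}$. It is $1$ if $p=z_j$, and it is $u_j$ in the remaining case. The two images therefore differ, a contradiction.

By symmetry, all $x_i=(l_i,v_i)$ are non-trivial. For each $ij$ there is then a point $z_{ij}$ on $k_{ij}$, $l_i$ and $l_j$, and a line $h_{ij}$ through $p$ and $z_{ij}$ lying in $v_i$ and $v_j$. Indeed, either the common image is such a pair, or $l_i=l_j=k_{ij}$ and $v_i=v_j$. We note two facts.
\begin{itemize}
\item If $v_i=v_j$, then $l_i=l_j=k_{ij}$. This is Lemma~\ref{lem:planes} for $u_i$, $u_j$ and $v_i$.
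\item If $h_{ij}=h_{ij'}$, then $z_{ij}=z_{ij'}$. Both are the intersection of this line with $l_i$ in $v_i$.
\end{itemize}
By the second fact the three lines $h_{ij}$ are not all equal. If they are pairwise distinct, then Lemma~\ref{lem:planes} gives $v_1=v_2=v_3$, and hence $k_{12}=l_1=k_{13}$, which is false. So we may assume that $h_{12}=h_{13}\ne h_{23}$. Then $v_2$ and $v_3$ share two lines, so $v_2=v_3$ and $l_2=k_{23}$. The point $z_{12}=z_{13}$ now lies on $k_{12}$, $k_{13}$ and $k_{23}$, a contradiction.
\qed

\begin{prop}\label{prop:H}
Let $p_0\in u_0$, and put $F\define F(p_0,u_0)$ and $X\define X(u_0)$. There is a continuous map $F\times X\to X$, $(f,x)\mapsto T_f(x)$, with the following properties.
\begin{enumerate}[i.]
\item Each $T_f$ is a homeomorphism which maps every $F(p,u_0)$ onto itself.
\item $T_1$ is the identity, and $T_f$ takes $1\in F$ to $f$.
\item If $f\ne1$, then $T_f$ has no fixed point.
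\end{enumerate}
In particular $F$ is an H-space, and its homeomorphism group is transitive.
\end{prop}
\proof
Fix a line $l_0$ with $p_0\in l_0\subset u_0$. Let $\mathcal T$ be the compact space of closed plane paths
$$
(u_0,l_0,w,h,v,l,u_0)\qquad\text{with } p_0\in h,
$$
and map such a path to $[l,v]\in F$.

Let $(l,v)$ be non-trivial. Then $l$ is the only common line of $u_0$ and $v$, so $l_0\not\subset v$. In the quadrangle $\Gamma_{p_0}$ there is therefore exactly one choice for $(w,h)$. The planes $u_0$, $w$ and $v$ are distinct. The only common point of $l_0$ and $h$ is $p_0$, which is not on $l$. By Lemma~\ref{lem:triangle} the path acts without fixed points.

Let $(l,v)$ be trivial. After removing the backtrack $(v,l,u_0)$ if $v=u_0$, the path lies in $\Gamma_{p_0}$ and has length at most six. So it acts as the identity.

Hence the transport $\mathcal T\times X\to X$ factors through the quotient map $\mathcal T\times X\to F\times X$. Finally, $T_f(1)=f$ follows from~\eqref{eq:one}, as $l_0$ and $h$ pass through $p_0$.
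\qed

\subsection{The components of $F$ and coverings}\label{sec:cover}

\begin{lemma}\label{lem:quadrangle}
Transport along a closed plane path inside a residue $\Gamma_z$ preserves each connected component of each $F(p,u)$, where $u$ is the first plane of the path.
\end{lemma}
\proof
The fundamental group of the graph $\Gamma_z$ is generated by the ordinary quadrangles through a fixed edge $(u,k)$. By Lemma~\ref{lem:cells} these form a connected, non-compact subset of the compact space of closed paths of length eight beginning with that edge. The closure of this subset is connected, and it contains a path which is not an ordinary quadrangle. That path traverses no cycle, so it acts as the identity. The lemma follows by continuity.
\qed

Fix a point $p$. We define a chamber system $\widehat\Gamma(p)$. Its chambers are the pairs $(c,A)$, where $c$ is a chamber of $\Gamma$ with plane $u$, and $A$ is a component of $F(p,u)$. Two pairs lie in a common $i$-panel if their chambers do, and their components are equal (for $i=1,2$) or correspond under transport (for $i=3$).

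By Lemma~\ref{lem:quadrangle} all rank two residues map isomorphically to those of $\Gamma$. The pairs in which $c$ contains $p$ and $A$ contains $1$ form a single residue $\hat p$. By~\eqref{eq:one} every pair is connected to $\hat p$. So $\widehat\Gamma(p)$ is a cover of $\Gamma$, with one sheet for each component of $F(p,u)$. Again by~\eqref{eq:one},
\begin{equation}\label{eq:component}
\text{for a plane $\hat u=(u,A)$, the projection maps $F(\hat p,\hat u)$ bijectively onto $A$.}
\end{equation}

\begin{prop}\label{prop:finite}
If all sets $F(p,u)$ are finite, then $\Gamma$ is the quotient of the building of a non-compact simple Lie group by a finite group of continuous automorphisms acting freely.
\end{prop}
\proof
Every cover of $\Gamma$ has at most $|F(p,u)|$ sheets. Indeed, fix a lift $p'$ of $p$. For each lift $u'$ of $u$ the set $F(p',u')$ is non-empty, and the image in $F(p,u)$ of any of its elements determines $u'$.

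So for each $p$ the cover $\widehat\Gamma(p)$ is the universal cover $\widetilde\Gamma$. The deck group is finite, and it is transitive on the lifts of $p$. By~\eqref{eq:component}, all the sets $F(\tilde p,\tilde u)$ of $\widetilde\Gamma$ have one element, and hence so do the sets $F(\tilde p,\tilde k)$. If distinct lines $\tilde k$ and $\tilde h$ had two common points $\tilde p$ and $\tilde z$, they would not be coplanar, and $F(\tilde p,\tilde k)$ would contain both $1$ and $(\tilde z,\tilde h)$. Thus $\widetilde\Gamma$ is a building.

The chambers of $\widehat\Gamma(p)$ form a closed subset of $V_{\{1,2,3\}}\times\cF$, on which the three adjacency relations are closed. Residues have bounded diameter, so the vertex spaces are quotients by closed equivalence relations. In this way $\widetilde\Gamma$ is a compact building, and its panels are homeomorphic to those of $\Gamma$. An irreducible compact building of rank three with connected panels is the building of a simple Lie group, see~\cite{BS87} and~\cite[Theorem~1.2]{GKMW12}.

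Finally, let $g$ be a deck transformation and $\tilde c$ a chamber. The graph of $g$ consists of the end chambers of pairs of possibly stammering galleries of length nine, which start at $\tilde c$ and $g\tilde c$ and have the same projection. So it is closed, and $g$ is continuous.
\qed

\section{Flat geometries and geometries with $n$ even}\label{section:first}

In this section we draw two consequences of Proposition~\ref{prop:H}. Neither needs any regularity beyond the finiteness of $m$ and $n$.

\subsection{Possibilities for flat geometries}

\begin{theorem}\label{thm:flat}
A flat compact geometry of type $\mathsf{C}_3$ with parameters $(m,n)$ exists if and only if $(m,n)$ is $(1,1)$, $(1,5)$ or $(2,3)$. In a flat geometry one has $F(p,u)\simeq\Sph^{2m+n}$.
\end{theorem}
\proof
Let $\Gamma$ be flat and let $\{p_0,l_0,u_0\}$ be a chamber. The condition $p_0\in v$ is void. So the non-trivial elements of $F=F(p_0,u_0)$ are all pairs consisting of a line $l\subset u_0$ not through $p_0$ and a plane $v\ne u_0$ on $l$. These correspond to the galleries of type $123$ from our chamber. By Lemma~\ref{lem:cells}, $F$ is the one-point compactification of a cell of dimension $2m+n$.

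Hence $F\simeq\Sph^{2m+n}$. As $F$ is an H-space, Adams' theorem gives $2m+n\in\{3,7\}$. Since $m\ne3$, this leaves the three stated pairs. They are realized by the geometries of~\cite[Section~4]{SS17} associated with the triples $(\R,\HH,\HH)$, $(\R,\HH,\mathbb{O})$ and $(\C,\mathbb{O},\mathbb{O})$.
\qed

\subsection{The case of even $n$}

\begin{lemma}\label{lem:euler}
The space $X=X(u_0)$ is a compact ENR with Euler characteristic
$$
\chi(X)=\bigl(2+(-1)^m\bigr)\bigl(1+(-1)^n\bigr).
$$
\end{lemma}
\proof
Fix a chamber $\{p_0,l_0,u_0\}$. We divide the elements of the sets $F(p,u_0)$ into six classes. Each is homeomorphic to the space of galleries of the indicated type from this chamber.
$$
\begin{array}{llcc}
\text{element}&\text{condition}&\text{type}&\text{dimension}\\ \hline
1&p=p_0&\emptyset&0\\
1&p\in l_0,\ p\ne p_0&1&m\\
1&p\notin l_0&21&2m\\
(l,v)&l=l_0&321&2m+n\\
(l,v)&p_0\in l,\ l\ne l_0&2321&3m+n\\
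(l,v)&p_0\notin l&12321&4m+n
\end{array}
$$
The union of the first $j$ classes is closed for each $j$. The Euler characteristic now follows from Lemma~\ref{lem:cells} and the exact sequences for $H^*_c$.

The last class is an open cell. Varying the chamber shows that every non-trivial element has an open neighbourhood which is an ENR. A trivial element $1\in F(p,u_0)$ becomes non-trivial after transport to another plane along a line not through $p$, so it has such a neighbourhood too. A compact Hausdorff space covered by open ENRs is an ENR~\cite[IV.8.10]{Dol72}.
\qed

\begin{theorem}\label{thm:even}
Let $\Gamma$ be a compact geometry of type $\mathsf{C}_3$ with parameters $(m,n)$, where $n$ is even. Then $\Gamma$ is the quotient of the building of a non-compact simple Lie group by a finite group of continuous automorphisms acting freely.
\end{theorem}
\proof
We use the notation of Proposition~\ref{prop:H}. As $X$ is a compact ENR, the map $T_f$ is homotopic to the identity for all $f$ in some neighbourhood of $1$. Since $\chi(X)\ne0$, the Lefschetz theorem gives each such $T_f$ a fixed point, which forces $f=1$.

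So $1$ is isolated in $F$. By homogeneity $F$ is discrete, and hence finite. The point $p_0$ was arbitrary, so Proposition~\ref{prop:finite} applies.
\qed

\begin{cor}\label{cor:rank}
Consider a compact geometry of any Coxeter type, in the sense of~\cite{KL14}, whose panels are connected and finite-dimensional. If the parameter $n$ is even in each residue of type $\mathsf{C}_3$, then the geometry is 2-covered by a building.
\end{cor}
\proof
There are no compact connected generalized pentagons of finite dimension (\cite{Kna90},~\cite{Kra94}), so no residue has type $\mathsf{H}_3$. The residues of type $\mathsf{C}_3$ are covered by buildings by Theorem~\ref{thm:even}. Now apply Tits' theorem~\cite[5.3]{Tit81}.
\qed

\section{On the topology of smooth geometries}\label{section:smooth}

We call $\Gamma$ \emph{smooth} if its flag varieties are smooth manifolds and the projections between them are submersions. These projections are then fibre bundles. No transversality between the panels is required. Homogeneous compact geometries with connected panels are smooth, because the compact groups acting on them are Lie groups~\cite{KL14}.

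\subsection{Statement of results}

In a building the space of chambers has dimension $6m+3n$. We define the \emph{defect} of a smooth geometry by
$$
d\define 6m+3n-\dim V_{\{1,2,3\}}.
$$
The chambers containing a given plane or point form a space of dimension $3m$ or $2m+2n$, so
\begin{equation}\label{eq:dims}
\dim U=3m+3n-d,\qquad \dim P=4m+n-d.
\end{equation}

\begin{theorem}\label{thm:smooth}
Let $\Gamma$ be a smooth compact geometry of type $\mathsf{C}_3$ with parameters $(m,n)$ and defect $d$. Then $d\in\{0,1,3,7\}$, and $d+1$ divides $2m+n+1$. The realization $|\Gamma|$ has a finite, simply connected cover $M$ of dimension $6m+3n+2-d$, and the following hold.
\begin{enumerate}[i.]
\item One has $d=0$ if and only if $\Gamma$ is a finite quotient of the building of a simple Lie group. In this case $M$ is a sphere.
\item If $d=1$, then $M$ has the integral cohomology ring of a complex projective space.
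\item If $d=3$, then $M$ has the integral cohomology ring of a quaternionic projective space.
\item If $d=7$, then $M$ has the integral cohomology ring of the Cayley plane, $\Gamma$ is flat, and $(m,n)$ is $(1,5)$ or $(2,3)$.
\end{enumerate}
\end{theorem}

\begin{remark}
All four cases occur. The last one is realized by the two exceptional homogeneous geometries. For the others, take the polar space of a Hermitian form of signature $(3,q)$ over $\R$, $\C$ or $\HH$, for which $2m+n+1=mq$. If $d\in\{1,3\}$ and $d+1$ divides $mq$, then the group $\Sph^d$ acts linearly on the negative definite part, and freely on its unit sphere. The well-known quotient geometry has defect $d$. So the divisibility condition is sharp for these parameters.
\end{remark}

\paragraph{Sketch of proof. --} For a fixed point $p$, the spaces $F(p,u)$ and $F(p,k)$ form a bundle $E$ over the part $B$ of $M$ spanned by lines and planes. For a quotient of a building, this bundle extends to a fibration of a sphere over $M$. In general we do not extend it, and use a Koszul complex as a substitute for the missing sphere. Proposition~\ref{prop:control} (proved in Sections~\ref{sec:E} and~\ref{sec:control}) then determines $H^*(M)$ up to the middle dimension. Poincar\'e duality does the rest.

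\subsection{The bundle $E$}

Fix a point $p$.

\begin{lemma}\label{lem:bundle}
The spaces $F(p,u)$ are closed topological $d$-manifolds, and they form a locally trivial bundle over $U$. Moreover $0\le d\le 2m+n$, and $\Gamma$ is flat if $d=2m+n$.
\end{lemma}
\proof
The triples $(v,l,u)$ for which $(l,v)$ is a non-trivial element of $F(p,u)$ form a smooth manifold of dimension $(m+2n)+2m+n$. It maps smoothly to $U$. If the sets $F(p,u)$ have more than one element, this map is onto. Otherwise its image is the non-empty open set of planes not through $p$. In both cases Sard's theorem gives a regular value $u_1$ in the image. By~\eqref{eq:dims}, a non-empty open subset of $F(p,u_1)$ is a $d$-manifold. By transport and Proposition~\ref{prop:H}, every $F(p,u)$ is a closed $d$-manifold.

Call a plane \emph{good} if the planes near it can be joined to a fixed plane by plane paths which vary continuously. Transport trivializes the bundle near a good plane. Near $u_1$ we have a continuous section $u\mapsto(l(u),v(u))$. Choose a line through $p$ which is not in $v(u_1)$. The shortest path in $\Gamma_p$ from $v(u)$ to this line varies continuously, and can be continued to a fixed plane. So $u_1$ is good. Local sections of the submersions $U\leftarrow V_{\{2,3\}}\to L$ show that a plane sharing a line with a good plane is good. Hence all planes are good.

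The connected manifold $P$ contains the point set of each plane, which is a closed $2m$-manifold. By~\eqref{eq:dims} this gives $d\le 2m+n$. In the case of equality, invariance of domain shows that each plane contains all points.
\qed

If $d=0$, then Proposition~\ref{prop:finite} applies. The realization of the building of a simple Lie group is the sphere at infinity of its symmetric space. Conversely, the sets $F(p,u)$ of a finite quotient of a building are finite, by Remark~\ref{rem:quotient}. This proves part (i) of the theorem.

From now on let $d>0$. By Lemma~\ref{lem:bundle}, the chambers of $\widehat\Gamma(p)$ form a finite covering space of $V_{\{1,2,3\}}$. This covering is trivial over each residue, so it induces finite coverings of all flag varieties and of $|\Gamma|$. Thus $\widehat\Gamma(p)$ is smooth, with the same parameters and defect. Replacing $\Gamma$ by it, we may assume by~\eqref{eq:component} that $F\define F(p,u)$ is connected.

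Put $M\define|\Gamma|$. Let $B\subset M$ be the subspace spanned by the lines and planes, which is the double mapping cylinder of $L\leftarrow V_{\{2,3\}}\to U$. Using the bijections $\rho_{u,k}$ and local sections of $V_{\{2,3\}}\to L$, the sets $F(p,k)$ form a bundle over $L$. By Lemma~\ref{lem:continuous} this is well defined, and the bundles over $L$ and $U$ have the same pull-back to $V_{\{2,3\}}$. So they combine to a fibre bundle
$$
F\longrightarrow E\xrightarrow{\ \pi\ }B.
$$
Let $\Sigma\define|\Gamma_p|\subset B$. The elements $1$ define a section over $\Sigma$, by which we also regard $\Sigma$ as a subspace of $E$. All these spaces are compact ENRs, being built from such spaces by mapping cylinders. We set
$$
b\define 2m+2n+2,\qquad R\define 3m+2n,\qquad e\define 6m+3n+2-d.
$$
Note that $\Sigma\simeq\Sph^{b-1}$, that $b-1\le R$, and that $d+1\le b-2$.

\subsection{The realization $M$}

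\begin{lemma}\label{lem:M}
The space $M$ is a homology manifold of dimension $e$. For any constant coefficients the following hold.
\begin{enumerate}[i.]
\item $H^i(M,B)\cong H^{i-b}(P;\mathcal O)$ as modules over $H^*(M)$, where $\mathcal O$ is a twist by a local system with stalk $\Z$.
\item $H^i(M,P)=0$ for $i\le m$.
\end{enumerate}
\end{lemma}
\proof
The open star in $M$ of a vertex space $V_{\{j\}}$ projects onto $V_{\{j\}}$. The fibres are the open cones over the realizations of the residues. By Proposition~\ref{prop:polygons}, the $H_c^*$ of a fibre is $\Z$, concentrated in degree $e-\dim V_{\{j\}}$. The realizations are double mapping cylinders, and the projections between flag varieties are bundles. So the Mayer--Vietoris sequence shows that these groups form a local system.

Truncating the cones over small balls, we obtain neighbourhood bases at the points of $V_{\{j\}}$ consisting of sets whose $H_c^*$ is $\Z$ in degree $e$, with inclusions inducing isomorphisms. The same argument with cones over panels applies at interior points of edges. The rest of $M$ is an $e$-manifold. Hence $M$ is a homology manifold.

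The open star of $P$ is $M\setminus B$, so (i) is its Leray spectral sequence with compact supports. For (ii), project $M\setminus P$ onto $B$. Each fibre is the open cone over the point set of a line or of a plane. Such a point set has no reduced cohomology below degree $m$. So $H^i_c$ vanishes for $i\le m$ on each fibre, and therefore on $M\setminus P$.
\qed

In particular, classes on $B$ of degree at most $d+1$ extend uniquely to $M$. Call classes $\zeta_1,\dots,\zeta_r\in H^*(M;\K)$ a \emph{transgressive system} if they are as in one of the cases (a), (b), (c) of Section~\ref{section:H}, and satisfy the hypothesis of Lemma~\ref{lem:koszul}(i) for our bundle. Their degrees then satisfy $\sum(a_i-1)\le d$.

\begin{prop}\label{prop:control}
The space $E$ is $(b-2)$-connected, and $B$ and $M$ are simply connected. For every transgressive system, the map $\K[\zeta_1,\dots,\zeta_r]\to H^*(M;\K)$ is bijective in degrees at most $R$, and injective in degree $R+1$.
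\end{prop}

We first show how this implies the theorem.

\subsection{Proof of Theorem~\ref{thm:smooth}}

\begin{lemma}\label{lem:rankone}
A transgressive system has at most one element. If it consists of one class $\zeta$ of degree $d+1$, then $\zeta$ generates the ring $H^*(M;\K)$.
\end{lemma}
\proof
By Proposition~\ref{prop:control}, multiplication by $\zeta_1$ from $H^{i-a_1}(M)$ to $H^i(M)$ is injective for $i\le R+1$. As $M$ is a simply connected compact homology manifold, it satisfies Poincar\'e duality. Dualizing gives
\begin{equation}\label{eq:onto}
H^j(M)=\zeta_1H^{j-a_1}(M)\qquad\text{for } j\ge e-R-1+a_1.
\end{equation}

Suppose that $r\ge2$. Then $a_1+a_2\le d+2$. The interval from $e-R-1+a_1$ to $R+1$ consists of positive integers, and their number is
$$
2R+3-e-a_1=n+d+1-a_1\ge a_2.
$$
So it contains the degree of some power of $\zeta_2$. By~\eqref{eq:onto} this power is $\zeta_1$ times a class of degree at most $R$, and that class is a polynomial in the $\zeta_i$. This contradicts the injectivity in Proposition~\ref{prop:control}.

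If $r=1$ and $a_1=d+1$, then~\eqref{eq:onto} holds for $j\ge3m+n+2$, and so for all $j\ge R+1$. For $0<j\le R$ the same equality holds by Proposition~\ref{prop:control}.
\qed

By Proposition~\ref{prop:H} and Hopf's theorem, $F$ is rationally a product of spheres of odd dimensions $a_1-1,\dots,a_r-1$. Here $r\ge1$. Indeed, for $f\ne1$ the map $T_f$ has no fixed point on $F$ and is homotopic to the identity, so $\chi(F)=0$.

Since $E$ is $(b-2)$-connected, we have $\pi_j(B)\cong\pi_{j-1}(F)$ for $j\le d+1$. Rationally these groups lie in even degrees. The corresponding Postnikov stage of $B$ is therefore rationally the product $\prod K(\Q,a_i)$. The resulting classes $\zeta_i\in H^{a_i}(B;\Q)$ vanish on $E$. So they induce a map $F\to\prod K(\Q,a_i-1)$, which is a rational equivalence. Hence they form a transgressive system, and $r=1$ by Lemma~\ref{lem:rankone}.

By Browder's theorem $F$ is homotopy equivalent to $\Sph^1$, $\Sph^3$, $\Sph^7$, $\mathbb{RP}^3$ or $\mathbb{RP}^7$. As $F$ is a closed $d$-manifold, $d\in\{1,3,7\}$.

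Suppose that $F\simeq\mathbb{RP}^3$. The generator $y$ of $H^1(F;\FF_2)$ is transgressive because $B$ is simply connected, and hence so is $y^2=\mathrm{Sq}^1y$. This gives a transgressive system with two elements, contradicting Lemma~\ref{lem:rankone}.

Suppose that $d=7$. Then $F$ has the $\FF_3$-cohomology of $\Sph^7$. By Lemma~\ref{lem:rankone}, the ring $H^*(M;\FF_3)$ is generated by a class $\zeta$ of degree $8$. In particular $H^{20}(M;\FF_3)=0$, and Adem's relation for the reduced powers gives
$$
\zeta^3=\mathcal P^4\zeta=\mathcal P^1\mathcal P^3\zeta=0.
$$
Hence $e\le16$, which means that $2m+n\le7$. By Lemma~\ref{lem:bundle} we get $2m+n=7$, so $e=16$ and $\Gamma$ is flat. The geometry we started with is a quotient of $\Gamma$, so it is flat as well. By Theorem~\ref{thm:flat}, $(m,n)$ is $(1,5)$ or $(2,3)$, and $F\simeq\Sph^7$.

Thus $F\simeq\Sph^d$ in all cases. Let $\zeta\in H^{d+1}(M;\Z)$ extend the Euler class of $E$. By Lemma~\ref{lem:rankone} it generates the cohomology of $M$ over every field. It follows that
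$$
H^*(M;\Z)=\Z[\zeta]/(\zeta^{q+1}),\qquad q(d+1)=e.
$$
Finally $(q+1)(d+1)=3(2m+n+1)$. As $d+1$ is a power of two, it divides $2m+n+1$. This proves the theorem, given Proposition~\ref{prop:control}.
\qed

\subsection{Connectivity of $E$}\label{sec:E}

It remains to prove Proposition~\ref{prop:control}. The first step is to compare $E$ with the homotopy sphere $\Sigma$.

\begin{lemma}\label{lem:E}
For every local system $\mathcal L$ on $E$ one has $H^i(E,\Sigma;\mathcal L)=0$ for $i\le R$.
\end{lemma}
\proof
The space $E$ is a union of closed edges $(k,u,x)$, with $k\subset u$ and $x\in F(p,u)$. Such an edge joins the vertex $\rho_{u,k}(x)$ over $k$ to the vertex $x$ over $u$. Define closed subspaces $\Sigma\subset E_1\subset E_2\subset E$ as follows. The space $E_1$ is the union of the edges with $x=1$. The space $E_2$ is the union of the edges for which $\rho_{u,k}(x)$ is of kind (I) or (II). It suffices to show that $H^i_c$ vanishes for $i\le R$ on each of the three differences.

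The difference $E_1\setminus\Sigma$ consists of the edges $(k,u,1)$ with $p\notin k$, without their vertex over $u$. Each vertex of kind (II) lies on exactly one of these edges. So this difference is a product with a half-open interval, and its $H^*_c$ vanishes.

Similarly, $E_2\setminus E_1$ consists of the edges $(l,u,(l,v))$ with $(l,v)$ non-trivial, without their vertex over $l$. Each non-trivial vertex over a plane lies on exactly one of these. So $H_c^*$ vanishes here too.

The difference $E\setminus E_2$ consists of the vertices $(z,h)\in F(p,k)$ of kind (III), with the half-open edges at them. Map it to the space of lines through $p$ by recording $h$. To describe the fibre over $h$, fix a plane $v\supset h$. The possible pairs $(z,k)$ correspond to the galleries of type $1232$ from $\{p,h,v\}$. Such a gallery singles out one plane on $k$, and the other planes on $k$ correspond to its extensions of type $12323$.

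So the fibre has a closed subset which is a cell times $[0,1)$, and the complement is a cell of dimension $3m+2n=R$ times $(0,1)$. Its $H^*_c$ is therefore concentrated in degree $R+1$. The Leray spectral sequence with compact supports completes the proof.
\qed

The space $\Sigma$ is simply connected. Taking for $\mathcal L$ the group ring of $\pi_1(E)$, the surjectivity of $H^0(E;\mathcal L)\to H^0(\Sigma;\mathcal L)$ shows that $\pi_1(E)$ is trivial. By the Hurewicz theorem $E$ is $(b-2)$-connected.

As $F$ is connected, $B$ is simply connected. The space $M$ is the union of a neighbourhood of $B$ and a neighbourhood of $P$, which retract onto $B$ and $P$. Their intersection is connected and contains a copy of the chamber space, which is a bundle over $P$ with connected fibres. By van Kampen's theorem $M$ is simply connected. This proves the first sentence of Proposition~\ref{prop:control}.

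\subsection{Passing from $B$ to $M$}\label{sec:control}

Fix a transgressive system. By Lemma~\ref{lem:koszul}(ii), the following lemma completes the proof of Proposition~\ref{prop:control}.

\begin{lemma}
One has $\cK^i(M)=0$ for $0<i\le R$.
\end{lemma}
\proof
We use the exact sequence
$$
\cK^{i-1}(B)\xrightarrow{\ \partial\ }\cK^i(M,B)\longrightarrow\cK^i(M)\longrightarrow\cK^i(B)\xrightarrow{\ \partial\ }\cK^{i+1}(M,B).
$$
By Lemma~\ref{lem:koszul}(i) we have $\cK^i(B)=H^i(E)$. By Lemma~\ref{lem:E} this injects into $H^i(\Sigma)$ for $i\le R$. So it vanishes for $0<i\le R$, except possibly for $i=b-1$. By Lemma~\ref{lem:M}(i) and~\eqref{eq:bound}, the space $\cK^i(M,B)$ is zero for $i<b$, and at most one-dimensional for $i=b$. This settles the degrees $i<b-1$.

Next we show that $\partial$ is injective on $\cK^{b-1}(B)$. Let $D\subset M$ be the cone over $\Sigma$ with apex $p$. The restriction from $\cK^{b-1}(B)=H^{b-1}(E)$ to $\cK^{b-1}(\Sigma)=H^{b-1}(\pi^{-1}\Sigma)$ is injective, as one sees by restricting further to the section. Since $D$ is contractible, $\cK^*(D)$ lies in degrees at most $d<b-1$. So $\cK^{b-1}(\Sigma)\to\cK^b(D,\Sigma)$ is injective as well. The composite of these two maps factors through $\partial$, which is therefore injective. This settles $i=b-1$, and with it the case $m=1$.

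Now let $m\ge2$, so that $b\le R$. Then $\cK^{b-1}(B)$ is one-dimensional by Lemma~\ref{lem:E}. Hence $\partial$ maps it onto $\cK^b(M,B)$, which settles $i=b$.

It remains to show that $\cK^i(M,B)=0$ for $b<i\le R=b+m-2$. By Lemma~\ref{lem:M}(ii), restriction from $M$ to $P$ is an isomorphism in degrees at most $m-1$. In particular $H^1(P;\FF_2)=0$, so the twist $\mathcal O$ is trivial. By the degrees already settled and Lemma~\ref{lem:koszul}(ii), the ring $H^*(M)$ agrees with $\K[\zeta_1,\dots,\zeta_r]$ in degrees at most $m-1$. Hence so does $H^*(P)$.

The Koszul complex of the module $H^*(P)$ therefore agrees with that of the polynomial ring in degrees at most $m-1$. So it is exact in degrees $1,\dots,m-2$. The required vanishing now follows from Lemma~\ref{lem:M}(i) and~\eqref{eq:bound}.
\qed

\end{document}
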